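\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{problem}{Problem}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pd}{\mathbb{P}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Paving your path to stay at home}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bernoulli Growth Random Walk attaches a leaf to its position with probability $p$ before each step, and escapes at linear speed for every $p>0$. We show that cycles of length two already change this picture. In our model a new vertex arrives with $a$ parallel edges, and after each step the walker lays one more edge beside the one it has crossed. We compute the critical probability $p_c(a)$ exactly: the walker is recurrent for $p\le p_c(a)$ and has positive speed for $p>p_c(a)$. The critical value is positive precisely when $a>1$, so weak reinforcement can keep the walker at home while strong reinforcement cannot. The speed vanishes at $p_c(a)$ faster than any power. Below $p_c(a)$ the walker builds a scale-free network of logarithmic height, whose exponents we determine.
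\end{abstract}
\maketitle

\section{Introduction}

Two questions can be asked of a random walker that enlarges its own graph: where does it go, and what network does it leave behind? The second one goes back to attempts at generating scale-free networks by local rules \cite{SK,ES}, in which the walker is periodically restarted. Figueiredo, Iacobelli, Oliveira, Reed and Ribeiro \cite{FIORR} studied a model without restarts, the Bernoulli Growth Random Walk (BGRW). Their walker has positive speed for every growth probability $p>0$, and the degrees it sees have exponential tails. Ballisticity was later extended to general leaf distributions \cite{IRVZ} and refined by limit theorems and analyticity of the speed \cite{Rib,AR}.

Three ways of preventing the escape are known to us. One is a parity constraint on the growth times \cite{IFN,IRVZ}. Another is to let $p$ decay with time: the walk is recurrent for $p_n=n^{-\gamma}$, $\gamma>1/2$ \cite{EIR}, and can be coupled with the Barab\'asi--Albert tree for $2/3<\gamma\le1$ \cite{EIPR}. The third is a bias towards the root, whose critical value was found by Blanc-Renaudie, Cazaux, Conchon-Kerjan, Lions and Singh \cite{BCCLS}. All these models grow trees. The last open problem of \cite{FIORR} asks about models with cycles, and suggests joining the current vertex to a vertex at some distance $K$.

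We solve a model with $K=1$, in which the walker joins its position to the vertex it has just left. Recording multiplicities as weights, the model has parameters $0<p\le1$ and $a>0$, and runs as follows:
\begin{enumerate}
\item[(0)] place the walker on a finite tree whose edges have weight $a$;
\item[(1)] with probability $p$, attach a new leaf to the walker's position by an edge of weight $a$;
\item[(2)] cross an incident edge chosen proportionally to its weight;
\item[(3)] add $1$ to the weight of that edge and return to (1).
\end{enumerate}
We call it the Reinforced Growth Random Walk (RGRW), and write $T_n$ and $X_n$ for the tree and the position after $n$ steps. For integer $a$, this is simple random walk on a growing multigraph. The case $a=\infty$ is the BGRW, and $p=0$ is linearly edge-reinforced random walk. The rule is local and constant in time, and does not know where the root is. Nevertheless it has a recurrent phase, in which it produces a scale-free network.

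Our method needs the underlying simple graph to be a tree. It therefore does not settle the problem of \cite{FIORR} for $K\ge2$.

\subsection{Main results}

Throughout the paper,
\[
\alpha=\frac a2,\qquad b=\frac{a+1}{2},\qquad \lambda=1+\alpha p .
\]
Set $p_c(a)=0$ for $a\le1$. For $a>1$ set
\begin{equation}\label{eq:pc}
\Psi(\theta)=\frac{\Gamma(\alpha+\theta)\,\Gamma(b-\theta)}{\Gamma(\alpha)\,\Gamma(b-1)},
\qquad
p_c(a)=\max_{1\le\theta<b}\ \frac{\theta-1}{\alpha+\Psi(\theta)} .
\end{equation}
The theorems below hold for every finite initial tree with at least one edge.

\begin{theorem}[Exact phase transition]\label{thm:phase}
If $p\le p_c(a)$, then almost surely every vertex ever created is visited infinitely often. If $p>p_c(a)$, there is a constant $c(p,a)>0$ such that
\[
\lim_{n\to\infty}\frac{{\rm dist}_{T_n}(X_n,X_0)}{n}=c(p,a)\quad\text{almost surely.}
\]
\end{theorem}

For $a>1$ we have $0<p_c(a)\le(a-1)/2a$. For instance $p_c(6)\approx0.091$, and $p_c(a)\sim(0.392\ldots)/\sqrt a$ as $a\to\infty$; see Remark \ref{rem:pc}. Thus, for a small fixed $p$, the walker is ballistic when the reinforcement $1/a$ is very weak, recurrent when it is intermediate, and ballistic again when it is strong. This contrasts with the fixed binary tree, where Pemantle \cite{Pem} proved that strong reinforcement gives recurrence.

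The second result says that the transition is of infinite order.

\begin{theorem}[Vanishing of the speed]\label{thm:critical}
For each $a>1$ there is $\delta>0$ such that, for all $p>p_c(a)$ close enough to $p_c(a)$,
\[
c(p,a)\le\exp\Big(-\delta\big/\sqrt{p-p_c(a)}\Big).
\]
\end{theorem}

Finally, we describe the network built below the critical point. Let $\deg_n(v)$ be the number of distinct neighbours of $v$ in $T_n$.

\begin{theorem}[A scale-free network]\label{thm:network}
Let $p<p_c(a)$. Let $\theta_*$ be the smallest solution in $(1,b)$ of $\theta-1=p(\alpha+\Psi(\theta))$, and put
\[
\gamma=\frac{\theta_*}{\lambda},\qquad
y_0=\max_{\lambda<\theta<b}\ \frac1\theta\log\frac{\theta-\lambda}{p\Psi(\theta)} .
\]
Then, almost surely:
\begin{enumerate}
\item[(a)] the degree of each fixed vertex, and the maximum degree, are $n^{1/\gamma+o(1)}$;
\item[(b)] $\#\{v\in T_n:\deg_n(v)\ge n^s\}=n^{1-\gamma s+o(1)}$ for every $0<s<1/\gamma$;
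\item[(c)] the height of $T_n$ is $(1+o(1))\log n/(\theta_*y_0)$.
\end{enumerate}
\end{theorem}

Part (b) is a power law with exponent $1+\gamma$, in the range of polynomially large degrees. As $p\to0$ we have $\gamma\to1$, and as $a\to\infty$ with $\alpha p=\kappa$ fixed we have $\gamma\to(1+2\kappa)/(1+\kappa)$. By continuity, every exponent in $(2,3)$ occurs.

\subsection{Intuition and some difficulties}

Suppose that the edge above a vertex has been crossed many times. Because of the reinforcement, the numbers of crossings of the edges below it are then nearly fixed multiples $A_1,A_2,\dots$ of this number. The logarithms of the crossing numbers thus behave like a branching random walk, and the walker should escape when its maximum moves upwards. Reinforcement acts in two opposite ways. It freezes the ratios $A_i$, which limits the fluctuations that the walker uses to escape. When it is too strong, it gives them heavy tails.

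Two things stand between this picture and an exact answer. First, a vertex has infinitely many children, whose birth times depend on the walker's choices. Second, the product form is only asymptotic, and fails for small crossing numbers, which matter at criticality. Both are handled by an identity for the mean offspring operator, Proposition \ref{prop:mean}, which is exact for every crossing number and has an error term of a favourable sign.

Several tools are borrowed. Placing P\'olya urns at the vertices of a tree is due to Pemantle \cite{Pem}, and their continuous-time embedding to Athreya and Karlin \cite{AK}. Viewing crossing numbers as a branching process goes back to \cite{KKS}; it was used for reinforced processes on trees in \cite{BS}, and for tree builders in \cite{BCCLS}, the work closest to ours. Our lower bounds follow Biggins \cite{Big}, and the regeneration argument follows \cite{SZ,Rib}. The scale in Theorem \ref{thm:critical} is the one known for killed branching random walks \cite{GHS}.

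\subsection{Organization and main proof steps}

Section \ref{sec:model} builds the process from independent urns, and Section \ref{sec:urn} proves the exact identity. Recurrence is deduced in Section \ref{sec:rec}. Section \ref{sec:gw} finds Galton--Watson processes among the crossing numbers. These give the positive speed in Section \ref{sec:speed}, where Theorem \ref{thm:critical} is also proved, and the lower bounds for Theorem \ref{thm:network} in Section \ref{sec:network}. Open problems follow, and an Appendix contains routine urn estimates.

\section{Definition of the model}\label{sec:model}

\subsection{The process as a family of urns}

Root $T_0$ at $o=X_0$, and write $|v|$ for the distance from $v$ to $o$. Vertices of $T_0$ are called \emph{old} and all others \emph{new}. The new children of $v$ are $v1,v2,\dots$, in order of birth. The constants $C,\delta>0$ may change from line to line.

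The \emph{standard urn} starts with a single colour $0$, of mass $b$. One step has two parts:
\begin{enumerate}
\item with probability $p$, the next of the colours $1,2,\dots$ is introduced, with mass $\alpha$;
\item a colour is drawn proportionally to its mass, and its mass increases by $1$.
\end{enumerate}

Suppose that the walker stands at a new vertex $v$ and has left it $j$ times along a given edge. That edge has been crossed $2j+1$ times if it leads to the parent, and $2j$ times otherwise. Half of its weight is $b+j$ or $\alpha+j$, respectively. So the successive actions at $v$ follow a standard urn, with colour $0$ for the parent and colour $i$ for $vi$. An old vertex has a similar urn, which starts with mass $b$ for its parent, if any, and $\alpha$ for each old child.

We attach independent urns, each run forever, to all potential vertices. The RGRW is obtained by reading one step of the urn at the current position at each time. A superscript $v$ refers to the urn at $v$.

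\subsection{The clock of an urn}

Let the mass of each colour jump by $1$ at a rate equal to its value, independently for different colours. Regard jumps as draws, and toss the coin for a new colour at time $0$ and just after each jump. The sequence of draws has the law described above. Let $Y_i(t)$ be the number of draws of colour $i$ by time $t$, $D(t)$ the number of colours introduced, and $W(t)$ the total mass.

Each mass is a Yule process. If it starts from $\mu$, its number of jumps $Y$ during a time $t$ satisfies
\begin{equation}\label{eq:yule}
\Pd(Y=n)=\frac{\Gamma(\mu+n)}{n!\,\Gamma(\mu)}\,e^{-\mu t}(1-e^{-t})^n ,
\end{equation}
and $e^{-t}Y$ converges almost surely to a Gamma variable \cite{AK}.

\begin{lemma}[Proof in Appendix \ref{app}]\label{lem:clock}
In each urn, almost surely, $e^{-t}Y_i(t)$ has a limit in $(0,\infty)$ for every colour $i$, and $D(t)=e^{\lambda t+o(t)}$. Moreover $\E W(t)^r\le C_re^{r\lambda t}$ for all $r\ge1$.
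\end{lemma}

In particular, every colour is drawn infinitely often. For the standard urn, let $D_k$ be the number of nonzero colours introduced before the $k$-th draw of colour $0$, with $D_0=0$. Let $N_i(k)$ be the number of draws of colour $i$ before that moment. The moment occurs at time $\log k+O(1)$, so almost surely
\begin{equation}\label{eq:ratios}
A_i:=\lim_{k\to\infty}N_i(k)/k\in(0,\infty),\qquad D_k=k^{\lambda+o(1)} .
\end{equation}

\section{An exact identity for the urn}\label{sec:urn}

For $\theta\ge0$ and integers $k\ge0$, define
\[
m(\theta)=\E\sum_{i\ge1}A_i^\theta,\qquad
Mf(k)=\E\sum_{i=1}^{D_k}f(N_i(k)),\qquad
h_\theta(k)=\frac{\Gamma(\alpha+k+\theta)}{\Gamma(\alpha+k)} .
\]
Note that $h_\theta(k)\asymp(k+1)^\theta$, locally uniformly in $\theta$.

\begin{proposition}\label{prop:mean}
We have $m(\theta)=\infty$ unless $\lambda<\theta<b$. For $\lambda<\theta<b$,
\begin{equation}\label{eq:mean}
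m(\theta)=\frac{p\,\Psi(\theta)}{\theta-\lambda},\qquad
Mh_\theta(k)=m(\theta)\,h_\theta(k)\,\big(1-e_\theta(k)\big),
\end{equation}
where $0<e_\theta(k)\le1$ and $e_\theta(k)\asymp(k+1)^{\lambda-\theta}+(k+1)^{-1}$, locally uniformly in $(p,\theta)$.
\end{proposition}

\begin{proof}
\underline{Births.} Let \emph{phase $j$} consist of the steps after the $j$-th draw of colour $0$, up to and including the next one. During it, colour $0$ has mass $w=b+j$. Let $n_j$ be its length and $W_j$ the total mass when it starts, so that $W_0=b$.

Condition on $W_j$, and put $x_n=\E[W^{(n)}-1;\,n_j>n]$, where $W^{(n)}$ is the total mass after $n$ steps of the phase. If the total mass is $W'$ after a coin toss, the phase continues with probability $1-w/W'$, and then the mass becomes $W'+1$. The toss adds $\alpha p$ on average. Hence
\[
x_{n+1}=x_n-(w-\lambda)\,\Pd(n_j>n).
\]
If $n_j$ has finite mean, then $x_n\to0$, because $W^{(n)}$ grows at most linearly. In that case
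\begin{equation}\label{eq:phase}
(w-\lambda)\,\E[n_j\mid W_j]=W_j-1 .
\end{equation}
When $b\le\lambda$ this is impossible for $j=0$, as the left side would be at most $b-\lambda<b-1$. So $\E n_0=\infty$ in that case.

When $b>\lambda$ we have $x_n\ge0$, so the recursion shows that the mean is finite, and \eqref{eq:phase} holds. Wald's identity gives
\[
\E[W_{j+1}-1]=\E[W_j-1]+\lambda\,\E n_j=\frac{b+j}{b+j-\lambda}\,\E[W_j-1].
\]
The expected number of colours introduced in phase $j$ is $\beta_j=p\,\E n_j$, and so
\[
\beta_j=p\,\frac{\Gamma(b-\lambda)}{\Gamma(b-1)}\,\frac{\Gamma(b+j)}{\Gamma(b+j-\lambda+1)} .
\]

\underline{One child.} Condition on the past at the moment when colour $i$ is introduced, say in phase $j$. The later draws of the colours $i$ and $0$ form a P\'olya urn with initial masses $\alpha$ and $b+j$. They are thus i.i.d.\ given a variable $U\sim{\rm Beta}(\alpha,b+j)$, and $A_i=U/(1-U)$. With $B$ the Beta function, the conditional mean of $A_i^\theta$ is
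\[
\mu_j=\frac{B(\alpha+\theta,b+j-\theta)}{B(\alpha,b+j)}
=\frac{\Gamma(\alpha+\theta)\Gamma(b+j-\theta)}{\Gamma(\alpha)\Gamma(b+j)}
\]
for $\theta<b+j$, and $\mu_j=\infty$ otherwise. For $k>j$, the conditional law of $N_i(k)$ is
\[
\Pd(N_i(k)=n)=\binom{n+k-j-1}{n}\frac{B(\alpha+n,b+k)}{B(\alpha,b+j)} .
\]
For $\theta<b$ we have
\[
h_\theta(n)B(\alpha+n,b+k)=\frac{\Gamma(b+k)}{\Gamma(b+k-\theta)}\,B(\alpha+\theta+n,\,b-\theta+k).
\]
The same law with $(\alpha+\theta,b-\theta)$ in place of $(\alpha,b)$ has total mass one. So the conditional mean of $h_\theta(N_i(k))$ is $\mu_j\,\Gamma(b+k)/\Gamma(b+k-\theta)$.

\underline{Summation.} We have $m(\theta)=\sum_j\beta_j\mu_j$. The term $j=0$ is infinite if $b\le\lambda$ or $\theta\ge b$. Otherwise $\beta_j\mu_j\asymp j^{\lambda-\theta-1}$, so the series diverges for $\theta\le\lambda$. For $\lambda<\theta<b$, put
\[
t_j=\prod_{i=0}^{j-1}\frac{b+i-\theta}{b+i-\lambda}\asymp(j+1)^{\lambda-\theta}.
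\]
Then $t_j-t_{j+1}=t_j(\theta-\lambda)/(b+j-\lambda)$, whence
\[
\beta_j\mu_j=\frac{p\Psi(\theta)}{\theta-\lambda}\,(t_j-t_{j+1}).
\]
The sum telescopes. This gives the formula for $m$, and $Mh_\theta(k)=m(\theta)h_\theta(k)(1-t_k)r_k$ with
\[
r_k=\frac{\Gamma(b+k)\Gamma(\alpha+k)}{\Gamma(b+k-\theta)\Gamma(\alpha+k+\theta)} .
\]
Since $b=\alpha+\frac12$ and $\theta>1$,
\[
-\log r_k=\int_0^\theta\!\!\int_0^{\theta-1/2}(\log\Gamma)''(b+k-\theta+u+u')\,du'\,du\asymp\frac1{k+1}.
\]
Thus $e_\theta(k)=(1-r_k)+t_kr_k$ has the stated properties.
\end{proof}

On $(\lambda,b)$ we have $(\log m)''>0$, and $m$ tends to infinity at both ends. Also $m(\theta)\le1$ exactly when $\lambda<\theta<b$ and $\theta-1\ge p(\alpha+\Psi(\theta))$. Therefore
\begin{equation}\label{eq:criterion}
\inf_{\theta\ge0}m(\theta)\ \text{ is }\ <1,\ =1,\ >1\quad\text{according as}\quad p<p_c,\ p=p_c,\ p>p_c,
\end{equation}
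and the infimum is attained when finite. For $p<p_c$, the set $\{m<1\}$ is an interval $(\theta_*,\theta^*)$, and $m'(\theta_*)<0$.

\begin{remark}\label{rem:pc}
Let $\psi=(\log\Gamma)'$. Since $\Psi(1)=\alpha$ and $\psi'(x)\ge1/x$,
\[
\log\frac{\Psi(\theta)}{\alpha}=\int_1^\theta\big(\psi(\alpha+u)-\psi(b-u)\big)du\ge\frac{(\theta-1)^2}{2b}.
\]
This gives $p_c\le(b-1)/2\alpha$, and confines the maximizer in \eqref{eq:pc} to $\theta=O(\sqrt\alpha)$. On that scale $\Psi(y\sqrt\alpha)/\alpha\to e^{y^2}$. Hence $\sqrt\alpha\,p_c\to\max_{y>0}y/(1+e^{y^2})$.
\end{remark}

\section{Crossing numbers, or why the walker comes back}\label{sec:rec}

Given a new vertex $v$ and $k\ge0$, we define a tree $\sT_v(k)$ whose vertices carry \emph{counts}. Its root $v$ has count $k$. A vertex $u$ with count $N$ has $D^u_N$ children, and the $i$-th of them has count $N_i^u(N)$. This is a multitype branching process with mean operator $M$. The tree and its counts increase with $k$. Put
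\[
q(k)=\Pd(\sT_v(k)\text{ is infinite}).
\]
The walker \emph{enters} $u$ when it moves to $u$ from its parent, and \emph{exits} $u$ when it moves back.

\begin{lemma}\label{lem:rk}
Suppose that the walker enters $v$ at least $k\ge1$ times. It exits $v$ for a $k$-th time if and only if $\sT_v(k)$ is finite. At that exit, the subtree of $v$ is $\sT_v(k)$, and the count of each vertex is the number of times it has been entered.
\end{lemma}

\begin{proof}
If $u$ has been entered at most $N$ times, its urn has been read no further than the $N$-th draw of colour $0$. By induction on the generation, until the $k$-th exit from $v$ no descendant is entered more often than its count. If $\sT_v(k)$ is finite, this bounds the time spent below $v$, so the exit occurs.

Conversely, at the $k$-th exit every descendant has been exited as often as it has been entered. Its urn has therefore been read exactly up to the corresponding draw of colour $0$. The same induction now gives equalities. In particular, $\sT_v(k)$ is finite.
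\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase} for $p\le p_c$]
Choose $\theta$ with $m(\theta)\le1$. Let $Z_g$ be the sum of $h_\theta$ over the counts in generation $g$ of $\sT_v(k)$. By \eqref{eq:mean}, $(Z_g)$ is a nonnegative supermartingale, so it is almost surely bounded. As $\theta>1$, so is the total count of a generation.

If that total is at most $L$, the next generation is empty with conditional probability at least $(1-p)^L$, which is positive because $p_c<1$. By L\'evy's extension of the Borel--Cantelli lemma, $q(k)=0$ for every $k$.

By Lemma \ref{lem:rk}, the walker visits $T_0$ infinitely often, so some vertex is visited infinitely often. Every urn draws every colour infinitely often. The property therefore passes to all present and future neighbours of that vertex, and hence to all vertices.
\end{proof}

\section{Galton--Watson processes among the crossing numbers}\label{sec:gw}

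For $y\ge0$, let
\[
\Lambda(y)=\inf_{\theta\ge0}\{\log m(\theta)+\theta y\}\in(-\infty,\infty].
\]

\begin{lemma}\label{lem:gw}
Let $0<\ell<\Lambda(y)$. There are integers $d,k_0$ and, for each new vertex $v$, random sets $\sS_r(v)$ of descendants of $v$ of generation $dr$, $r\ge0$, such that:
\begin{enumerate}
\item $(|\sS_r(v)|)_r$ is a Galton--Watson process with bounded offspring and mean larger than $e^{\ell d}$;
\item $\sS_r(v)$ depends only on the urns of generations $0,\dots,dr-1$ below $v$;
\item if $ke^{-dry}\ge k_0$, every vertex of $\sS_r(v)$ has count at least $ke^{-dry}$ in $\sT_v(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a descendant $u$ of $v$, let $A_u$ be the product of the ratios \eqref{eq:ratios} along the path from $v$ to $u$. By induction, the count $N_u(k)$ of $u$ in $\sT_v(k)$ satisfies $N_u(k)/k\to A_u$ almost surely.

Define $m_R(\theta)$ like $m(\theta)$, keeping only the terms with $i\le R$ and $|\log A_i|\le R$. These functions are finite and continuous, and increase to $m$. The law of $A_1$ has unbounded support, so for large $R$ the function $\log m_R(\theta)+\theta y$ tends to infinity with $\theta$. Its sublevel sets in $[0,\infty)$ are then compact and decrease with $R$. It follows that its infimum exceeds $\ell$ for some large $R$.

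Apply Cram\'er's theorem to the normalized intensity measure of the retained points $\log A_i$. It shows that, for some large $d$,
\[
\E\,\#\{u\text{ of generation }d:\ A_u>e^{-dy}\}>e^{\ell d}.
\]
Let $\sS_1(v)$ consist of the vertices $u=vi_1\cdots i_d$ with all $i_j\le k_0$ such that $N_u(k)\ge ke^{-dy}$ for every $k\ge k_0$. As $k_0\to\infty$, this set increases to a set containing $\{u:A_u>e^{-dy}\}$. So its mean size exceeds $e^{\ell d}$ for large $k_0$.

Put $\sS_0(v)=\{v\}$ and $\sS_{r+1}(v)=\bigcup_{u\in\sS_r(v)}\sS_1(u)$. The sets used in this recursion depend on disjoint families of urns, and (1)--(3) follow.
\end{proof}

\section{Positive speed and how it vanishes}\label{sec:speed}

In this section $p>p_c$. By \eqref{eq:criterion} we have $\Lambda(0)>0$, so Lemma \ref{lem:gw} with $y=0$ gives $q(k_0)>0$. A vertex of count $1$ has a child of count $k_0$ with positive probability. Hence $q(1)>0$.

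\subsection{Regeneration}

Let $v_1,v_2,\dots$ be the new vertices in order of first visit, and let $R_n$ be the number of those visited by time $n$. The list is infinite, since a vertex visited infinitely often sends the walker to infinitely many children. At the first visit to $v_i$, the urns at $v_i$ and below it are unread. They are thus independent of the past and have their original law.

\begin{lemma}\label{lem:range}
There is a constant $C$ such that, almost surely, $n\le CR_n$ for all large $n$.
\end{lemma}

\begin{proof}
Let $V_j^x$ be the number of distinct new children drawn in the first $j$ steps of the urn at $x$. By Lemma \ref{lem:distinct} in the Appendix, there is $\delta>0$ such that $\xi_x=\sup_{j\ge0}(j-V_j^x/\delta)$ has finite mean. Adding up the steps taken from each vertex gives
\[
n\le\sum_{x\in T_0}\xi_x+\sum_{i\le R_n}\xi_{v_i}+R_n/\delta .
\]
The vertex $v_{i+1}$ is determined by the urns at $T_0,v_1,\dots,v_i$, so the variables $\xi_{v_i}$ are i.i.d. The law of large numbers completes the proof.
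\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase} for $p>p_c$]
Call $v_i$ \emph{final} if it is never exited. By Lemma \ref{lem:rk}, this has conditional probability $q(1)$ given the past at its first visit. After each failure we may try the next vertex to be visited for the first time. So there are infinitely many final vertices. Let $\tau_1<\tau_2<\cdots$ be their first visit times.

The vertex $v_i$ is the $j$-th final vertex exactly when two things happen: it is final, and exactly $j-1$ of its new strict ancestors have not been exited before its first visit. The second event belongs to the past. So the process after $\tau_j$, seen from $X_{\tau_j}$, is independent of the past. Its law is that of the process started at a new leaf and conditioned never to exit it. The pieces of trajectory between consecutive times $\tau_j$ are therefore i.i.d.

Let $\bar r=\E[R_{\tau_2}-R_{\tau_1}]\in[1,\infty]$. The proportion of final vertices among $v_1,\dots,v_i$ tends to $1/\bar r$ almost surely, and its mean is $q(1)$. Thus $\bar r=1/q(1)<\infty$. By Lemma \ref{lem:range},
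\[
\E[\tau_2-\tau_1]=\lim_j\tau_j/j\le C\bar r<\infty .
\]
In particular $\tau_{j+1}/\tau_j\to1$, and the law of large numbers gives
\[
\frac{|X_n|}{n}\longrightarrow c(p,a):=\frac{\E\big[|X_{\tau_2}|-|X_{\tau_1}|\big]}{\E[\tau_2-\tau_1]}>0 .\qedhere
\]
\end{proof}

\subsection{Close to the critical point}

\begin{lemma}\label{lem:cq}
For every $k\ge1$ we have $c(p,a)\le1/k+q(k)$.
\end{lemma}

\begin{proof}
Consider the new vertices on the path from $o$ to $X_{\tau_j}$. They are not entered after time $\tau_j$, so at most $\tau_j/k$ of them are entered more than $k$ times. For any other one, say $v$, the last entry is not followed by an exit. So $\sT_v(k)$ is infinite by Lemma \ref{lem:rk}.

Let $G_n$ be the number of $i\le n$ for which $\sT_{v_i}(k)$ is infinite. We have shown that $|X_{\tau_j}|\le|T_0|+\tau_j/k+G_{\tau_j}$. As $\tau_{j+1}/\tau_j\to1$, this gives $c(p,a)\le1/k+\liminf G_n/n$. Now use $\E G_n=nq(k)$ and Fatou's lemma.
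\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}]
Here constants depend only on $a$, and $\e=p-p_c$ is small. Let $\theta$ be the point where $m$ equals $1$ when $p=p_c$. Fix $\eta>0$ with $[\theta-\eta,\theta+\eta]\subset(\lambda,b)$ for all $p$ near $p_c$. The function $m$ is smooth and increasing in $p$, and $(\log m)''>0$. So, for small $\omega>0$,
\[
1\le m(\theta)\le1+C\e,\qquad 1+\delta\omega^2\le m(\theta\pm\omega)\le2 .
\]
We take $\omega=K\sqrt\e$, with $K$ a large constant chosen below, and $L=e^{1/\omega}$.

On $[0,L^2]$ we have $h_{\theta\pm\omega}\asymp h_\theta$ and $e_{\theta\pm\omega}\asymp e_\theta$. We may therefore fix a constant $H$, independent of $K$, such that on this interval
\[
f:=Hh_\theta-h_{\theta+\omega}-h_{\theta-\omega}\ge h_\theta
\quad\text{and}\quad
Hh_\theta e_\theta\ge2\sum_{\pm}h_{\theta\pm\omega}e_{\theta\pm\omega}.
\]
The second inequality says that the error terms in \eqref{eq:mean} contribute negatively to $Mf$. Hence, on $[0,L]$,
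\[
Mf-f\le H(m(\theta)-1)h_\theta-\sum_\pm(m(\theta\pm\omega)-1)h_{\theta\pm\omega}
\le(CH\e-\delta\omega^2)h_\theta .
\]
For large $K$ the right side is at most $-\delta\omega^2h_\theta/2$.

The negative part $f_-$ vanishes on $[0,L^2]$ and is at most $Ch_{\theta+\omega}$. So $f_-\le CL^{-2\eta}h_{\theta+\eta}$, and \eqref{eq:mean} gives $Mf_-\le CL^{-\eta}h_\theta$ on $[0,L]$. Since $L^{-\eta}=o(\omega^2)$, we conclude that
\begin{equation}\label{eq:super}
Mf_+\le f-\delta\omega^2h_\theta\quad\text{on }[0,L],
\end{equation}
with a smaller $\delta$.

Let $1\le k\le L$. Call a vertex $u$ of $\sT_v(k)$ \emph{low} if its count $N_u$ and the counts of all its ancestors are at most $L$. Summing \eqref{eq:super} over generations gives
\[
\E\sum_{u\text{ low}}h_\theta(N_u)\le C\omega^{-2}k^\theta .
\]
In particular there are finitely many low vertices. So $\sT_v(k)$ can be infinite only if a low vertex has a child of count larger than $L$. By \eqref{eq:mean} and Markov's inequality,
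\[
q(k)\le C\omega^{-2}(k/L)^\theta .
\]
Lemma \ref{lem:cq} with $k=\lfloor\sqrt L\rfloor$ finishes the proof.
\end{proof}

\section{The network built by a recurrent walker}\label{sec:network}

We now prove Theorem \ref{thm:network}, so $p<p_c$.

\subsection{A common clock}

For $t\ge0$, let $\sF(t)$ be the union of the trees $\sT_{xi}(Y_i^x(t))$, over all old vertices $x$ and their new children $xi$ introduced by clock time $t$. Write $N_u(t)$ for the count of $u$ in this forest and $D_u(t)$ for its number of children. All these objects increase with $t$.

Let $t_x(n)$ be the clock time of the last draw read at the old vertex $x$ during the first $n$ steps, and put $t_n=t_o(n)$. These times tend to infinity by recurrence. The numbers of crossings of an old edge in its two directions differ by at most one. By Lemma \ref{lem:clock}, there is thus a finite random $J$ with $|t_x(n)-t_n|<J$ for all old $x$ and large $n$. Lemma \ref{lem:rk} then gives
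\begin{equation}\label{eq:sandwich}
\sF(t_n-J)\subset T_n\setminus T_0\subset\sF(t_n+J).
\end{equation}
Likewise, the number of entries into $u$ by time $n$ lies between $N_u(t_n-J)$ and $N_u(t_n+J)$. By monotonicity it is enough to study $\sF(t)$ for integer $t$.

\subsection{Upper bounds}

Fix $\theta\in(\theta_*,\theta^*)$. By \eqref{eq:yule}, a colour introduced at time $s\le t$ has $\E h_\theta(Y_i(t))=h_\theta(0)e^{\theta(t-s)}$. By Lemma \ref{lem:clock}, the mean number of colours introduced by time $s$ is at most $Ce^{\lambda s}$. As $\theta>\lambda$, the roots of $\sF(t)$ contribute at most $Ce^{\theta t}$ to $\E\sum h_\theta(N_u(t))$. Iterating \eqref{eq:mean}, we obtain
\begin{equation}\label{eq:gen}
\E\sum_{u\text{ of generation }g}h_\theta(N_u(t))\le Ce^{\theta t}m(\theta)^g .
\end{equation}

Sum over $g$, and use the bound $\E D_k^{\theta/\lambda}\le Ck^\theta$ of Lemma \ref{lem:degree}. Markov's inequality and the Borel--Cantelli lemma show that, almost surely,
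\begin{equation}\label{eq:upper}
\sum_{u\in\sF(t)}N_u(t)\le e^{\theta t+o(t)},\qquad
\sum_{u\in\sF(t)}D_u(t)^{\theta/\lambda}\le e^{\theta t+o(t)} .
\end{equation}

The definition of $y_0$ says that $m(\theta)=e^{-\theta y_0}$ for some $\theta\in(\theta_*,\theta^*)$. For this $\theta$, generation $g$ is nonempty with probability at most $Ce^{\theta(t-y_0g)}$, by \eqref{eq:gen}. So the height of $\sF(t)$ is almost surely at most $(1+o(1))t/y_0$.

\subsection{Lower bounds}

Take $y>0$ and $0<\ell<\Lambda(y)$, and apply Lemma \ref{lem:gw} to the new children of $o$. Their Galton--Watson processes are independent and supercritical, so almost surely one of them, say that of $v$, survives. By the Kesten--Stigum theorem, $|\sS_r(v)|\ge e^{\ell dr}$ for large $r$.

Fix $\rho\in(0,1)$ and a small $\eta>0$, and set $r=\lfloor(1-\rho-\eta)t/(dy)\rfloor$. For large $t$ we have $N_v(t)\ge e^{(1-\eta)t}$, by Lemma \ref{lem:clock}. Hence
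\begin{equation}\label{eq:lower}
N_u(t)\ge e^{\rho t}\quad\text{for all }u\in\sS_r(v).
\end{equation}

If $y>y_0$, then $\Lambda(y)>0$, and \eqref{eq:lower} shows that the height of $\sF(t)$ is at least $dr$. Letting $\rho,\eta\downarrow0$ and $y\downarrow y_0$ matches the upper bound. So the height of $\sF(t)$ is $(1+o(1))t/y_0$.

Next take $y=-(\log m)'(\theta_*)>0$. By convexity $\Lambda(y)=\theta_*y$, so $\ell/y$ may be arbitrarily close to $\theta_*$. Conditionally on $\sS_r(v)$, the urns at its vertices are independent standard urns. By \eqref{eq:ratios}, for large $t$, each of them satisfies $D_{\lceil e^{\rho t}\rceil}\ge e^{(\lambda-\eta)\rho t}$ with probability at least $1/2$.

Apply Chebyshev's inequality and the Borel--Cantelli lemma to each of the countably many possible $v$. They show that, for all large $t$, at least a quarter of the vertices of $\sS_r(v)$ have this property. Letting $\eta\downarrow0$ and $\ell\uparrow\theta_*y$, and using that $\rho$ is arbitrary, we get from \eqref{eq:lower} that almost surely
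\begin{equation}\label{eq:lower2}
\#\{u\in\sF(t):D_u(t)\ge e^{\lambda\rho t}\}\ge e^{\theta_*(1-\rho)t-o(t)}\quad\text{for every }\rho\in(0,1).
\end{equation}

\subsection{Proof of Theorem \ref{thm:network}}

At most one vertex is created per step, so $n\ge|\sF(t_n-J)|$. On the other hand, $n$ is at most $2\sum_uN_u(t_n+J)$ plus the $O(e^{t_n})$ crossings of old edges. By \eqref{eq:lower2} with $\rho\downarrow0$, and \eqref{eq:upper} with $\theta\downarrow\theta_*$,
\[
n=e^{\theta_*t_n+o(t_n)} .
\]
Part (c) now follows from \eqref{eq:sandwich}.

The lower bound in (b) is \eqref{eq:lower2} with $\rho=\gamma s$. By \eqref{eq:upper}, the number of vertices of degree at least $n^s$ is at most $n^{\theta/\theta_*-s\theta/\lambda+o(1)}$. Letting $\theta\downarrow\theta_*$ gives the upper bound.

An old vertex has degree $e^{\lambda t_n+o(t_n)}=n^{1/\gamma+o(1)}$, by Lemma \ref{lem:clock}. By \eqref{eq:ratios}, a fixed new vertex is entered $e^{t_n+O(1)}$ times, and so its degree has the same growth. Finally, \eqref{eq:upper} bounds the degrees of all new vertices by $e^{\lambda t_n+o(t_n)}$. This proves (a). \qed

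\section{Final comments}\label{sec:final}

We close with three questions that our arguments do not answer.

\begin{problem}
Is there a recurrent phase when the walker joins its position to a vertex at distance $K\ge2$?
\end{problem}

With longer cycles the walker can come back to a vertex through an edge other than the one by which it left, and the urns are no longer independent.

\begin{problem}
Find the asymptotics of $c(p,a)$ as $p\downarrow p_c(a)$. Is the speed monotone in $p$?
\end{problem}

By analogy with \cite{GHS}, we expect $\sqrt{p-p_c}\,\log c(p,a)$ to have a finite negative limit. We have proved only an upper bound. For $a=\infty$, monotonicity is the first problem of \cite{FIORR}.

\begin{problem}
For $p\le p_c(a)$, does the proportion of vertices of each fixed degree converge? How high is $T_n$ at $p=p_c(a)$?
\end{problem}

\appendix
\section{Three estimates for the urn}\label{app}

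\begin{proof}[Proof of Lemma \ref{lem:clock}]
After $n$ draws, the total mass is asymptotic to $\lambda n$ and the number of colours to $pn$. Given the successive total masses, the waiting times between draws are independent exponentials with summable variances. So the $n$-th draw occurs at time $(1+o(1))\lambda^{-1}\log n$. Hence there is no explosion, and $D(t)=e^{\lambda t+o(t)}$. The limits of $e^{-t}Y_i(t)$ are those of the Yule processes.

The process $W$ jumps at rate $W$, by a bounded amount of mean $\lambda$. For an integer $r\ge1$, its generator applied to $W^r$ is at most $r\lambda W^r+C_rW^{r-1}$. Induction and Gronwall's inequality give the moment bound for integer $r$. Jensen's inequality gives it for the remaining $r$.
\end{proof}

\begin{lemma}\label{lem:degree}
If $\lambda<\theta<b$, then $\E D_k^{\theta/\lambda}\le Ck^\theta$ for all $k\ge0$.
\end{lemma}

\begin{proof}
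Let $k\ge1$, and let $\sigma$ be the time of the $k$-th draw of colour $0$. Then $D_k\le W(\sigma)/\alpha$, and \eqref{eq:yule} gives $\Pd(\sigma\ge t)\le C(ke^{-t})^b$. Choose $\eta>0$ with $b(1-\eta)>\theta$. By H\"older's inequality and Lemma \ref{lem:clock},
\begin{align*}
\E W(\sigma)^{\theta/\lambda}&\le\sum_{t=0}^\infty\E\big[W(t+1)^{\theta/\lambda};\,\sigma\ge t\big]\\
&\le C\sum_{t=0}^\infty e^{\theta t}\min(1,ke^{-t})^{b(1-\eta)}\le Ck^\theta .\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:distinct}
In any of the urns, let $V_j$ be the number of distinct introduced colours that are drawn in the first $j$ steps. For all small $\delta>0$, we have $\E\sup_{j\ge0}(j-V_j/\delta)<\infty$.
\end{lemma}

\begin{proof}
The total mass is at most $Cj$ during the first $j$ steps. Except with probability exponentially small in $j$, at least $pj/4$ colours are introduced in the first $\lceil j/2\rceil$ steps. On this event, and as long as fewer than $pj/8$ introduced colours have been drawn, each remaining step draws an undrawn one with conditional probability at least $\alpha p/(8C)$.

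Comparison with a binomial variable shows that, for small $\delta$, the probability $\Pd(V_j<\delta j)$ decays exponentially in $j$. The expectation in the statement is at most $\sum_jj\,\Pd(V_j<\delta j)$, which is finite.
\end{proof}

\end{document}
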